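\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.5cm]{geometry}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\SU}{\textup{SU}}
\newcommand{\su}{\mathfrak{su}}
\newcommand{\qi}{\mathbf{i}}
\newcommand{\qj}{\mathbf{j}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\curl}{curl}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}

\title{$G_2$-INSTANTONS WITH INHOMOGENEOUS LIMITS ON THE SPINOR BUNDLE OF THE 3-SPHERE}
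\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Stein and Turner showed that the $\SU(2)^3$-invariant $G_2$-instantons with gauge group $\SU(2)$ and quadratic curvature decay on the Bryant--Salamon spinor bundle form two one-parameter families. We show that the symmetry hypothesis cannot be dropped. There are infinitely many further families with the same gauge group and decay, asymptotic to inhomogeneous instantons of arbitrarily large energy on the nearly K\"ahler $S^3\times S^3$. We also show that the decay hypothesis can be dropped: for every compact gauge group, it follows from the symmetry.
\end{abstract}

\maketitle

\section{Introduction}

On a 7-manifold with a torsion-free $G_2$-structure $\varphi$ and dual 4-form $\psi=*\varphi$, a connection $A$ with compact gauge group is a \textit{$G_2$-instanton} when its curvature satisfies
\begin{align}\label{eq:inst}
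F_A\wedge\psi=0.
\end{align}
Such connections are Yang--Mills, and they are the objects to be counted in the programme of Donaldson--Thomas \cite{DT} and Donaldson--Segal \cite{DS}. On non-compact manifolds with full holonomy, much of what is known comes from imposing enough symmetry to turn \eqref{eq:inst} into a system of ODEs. This paper asks how much of the moduli space that method sees on the spinor bundle $\mathbf{S}(S^3)$, with the metric of Bryant--Salamon \cite{BS}.

\subsection*{Instantons on the Bryant--Salamon metric}

The metric has a co-homogeneity one action of $\SU(2)^3$, whose third factor rotates the fibres. It is asymptotic to the cone over the homogeneous nearly K\"ahler manifold $\Sigma=S^3\times S^3$, and we write $r$ for the radius. A connection has \textit{quadratic curvature decay} if $|F_A|=O(r^{-2})$. The natural limits at infinity are \textit{nearly K\"ahler instantons}, that is, connections on $\Sigma$ whose pull-back to the cone solves \eqref{eq:inst}.

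For gauge group $\SU(2)$, Clarke \cite{Clarke} found an invariant family $T_\gamma$, $\gamma\in[0,\infty)$, and Lotay--Oliveira \cite{LO} found one more solution as its limit. Stein--Turner \cite{ST} placed that solution in a second family $T'_{\gamma'}$, $\gamma'\in[-1,1]$. Their main theorem states that every $\SU(2)^3$-invariant $\SU(2)$-instanton with quadratic curvature decay belongs to one of the two families. The non-flat members all converge to the canonical connection $A^{nK}$ on $\Sigma$, which is rigid as an $\SU(2)$-instanton \cite{CH}. Using the index computation of Driscoll \cite{Driscoll}, Stein--Turner also proved that an unobstructed instanton asymptotic to $A^{nK}$ is invariant.

We know of no other irreducible $\SU(2)$-instanton with quadratic decay on this metric in the literature, nor of any irreducible $\SU(2)$-instanton on $\Sigma$ besides $A^{nK}$. It is therefore natural to ask whether the classification holds with no symmetry assumption. We will see that it does not.

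\subsection*{Monopoles and $G_2$ gauge theory}

Our examples are invariant under a circle which acts on the bundle with a large weight $k$. The circle sweeps an associative submanifold $Q$ out into a 4-manifold $L$. Transverse to $L$, the instanton looks like a Prasad--Sommerfield monopole of mass $k$.

That monopoles of large mass should concentrate on calibrated submanifolds is an idea of Donaldson--Segal \cite{DS}. See \cite{Oliveira} for symmetric examples, and \cite{Li,FO} for the analysis of the limit. Gluing monopoles into an abelian background is familiar in dimension three, for instance from \cite{Foscolo}. Our linear estimate follows the scheme used by Walpuski \cite{W1,W2}: weighted norms, a blow-up argument, and a Liouville theorem on $\R^3\times\R^4$.

Gluing along an associative is in general obstructed by a Fueter equation \cite{W2}. Here $Q$ is the fixed locus of an involution which reverses the circle. All the zero modes of the monopole are odd under this involution, so the obstruction disappears in the equivariant problem. Since $Q$ is not compact, the limit at infinity must be constructed as well. We deal with this by working in scale-invariant norms, on $\mathbf{S}(S^3)$ and on its cone simultaneously.

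\subsection*{Main results and plan of the paper}

In \S\ref{sec:structures} we recall the metric, and build coordinates adapted to $L$. The gluing is carried out in \S\ref{sec:gauge}, and gives our main result.

\begin{thmx}\label{thm:A}
For each integer $m\geq0$ there are constants $k_0,C>0$ with the following property. For every integer $k\geq k_0$ there are a $G_2$-instanton $A_{k,m}$ on $\mathbf{S}(S^3)$ and a nearly K\"ahler instanton $B_{k,m}$ on $S^3\times S^3$, with gauge group $\SU(2)$, such that:
\begin{enumerate}
\item both connections have holonomy $\SU(2)$;
\item $A_{k,m}$ is asymptotic to $B_{k,m}$ with rate $-4$, i.e.\ $|\nabla^j(A_{k,m}-B_{k,m})|=O(r^{-4-j})$ for all $j\geq 0$ in a suitable gauge. In particular, it has quadratic curvature decay;
\item $C^{-1}k\leq\int_{S^3\times S^3}|F_{B_{k,m}}|^2\leq Ck$;
\item the stabiliser in $\SU(2)^3$ of the gauge class of either connection has as its identity component a torus, of dimension three if $m=0$ and two if $m\geq1$.
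\end{enumerate}
\end{thmx}

Thus the moduli space of $\SU(2)$-instantons with quadratic curvature decay contains infinitely many $\SU(2)^3$-orbits of dimension six, and infinitely many of dimension seven. The same is true of the moduli space of nearly K\"ahler instantons on $S^3\times S^3$. We do not claim that these orbits complete the list of solutions, and our $k_0$ is not effective.

In \S\ref{sec:decay} we turn to the other hypothesis of the Stein--Turner theorem.

\begin{thmx}\label{thm:B}
Let $G$ be a compact Lie group, and let $A$ be a $G_2$-instanton on $\mathbf{S}(S^3)$ with gauge group $G$. Suppose that, for some lift of the relevant action to the bundle, either
\begin{enumerate}[\normalfont(a)]
\item $A$ is $\SU(2)^3$-invariant; or
\item $A$ is invariant under the factor $\SU(2)$ rotating the fibres, and $|F_A|\to0$ at infinity.
\end{enumerate}
Then $|F_A|\leq C_G\,r^{-2}$ on $\{r\geq2\}$, where $C_G$ depends only on $G$. In particular, with no assumption on the curvature, the $\SU(2)^3$-invariant instantons with gauge group $\SU(2)$ are exactly $T_\gamma$, $\gamma\in[0,\infty)$, and $T'_{\gamma'}$, $\gamma'\in[-1,1]$.
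\end{thmx}

So the three-dimensional group of fibre rotations forces a uniform bound on the energy at infinity, while by Theorem \ref{thm:A} a maximal torus does not.

\section{$G_2$ structures}\label{sec:structures}

\subsection{The Bryant--Salamon manifold and its cone}

We use the description in \cite{LO,ST}. Write $M=\mathbf{S}(S^3)=\SU(2)\times\HH$, with the action
\[
(q_1,q_2,q_3)\cdot(p,v)=(q_1p\bar q_2,\;q_3v\bar q_1).
\]
The complement of the zero section is $(1,\infty)\times\Sigma$, where $\Sigma=\SU(2)^2$ and the third factor acts diagonally on the right. On $\Sigma$ there is a left-invariant co-frame $e_i^\pm$ satisfying
\begin{align}\label{eq:MC}
de_1^+=-e_{23}^+-e_{23}^-,& &de_1^-=-e_2^+\wedge e_3^--e_2^-\wedge e_3^+
\end{align}
and their cyclic permutations. The $G_2$-structure and its metric are
\begin{equation}\label{eq:phi}
\begin{aligned}
\varphi&=b^3e_{123}^--\sum_{\mathrm{cyc}}b\,e_1^-\wedge\left(a\,dt\wedge e_1^++a^2e_{23}^+\right),\\
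g&=dt^2+a^2\sum_i(e_i^+)^2+b^2\sum_i(e_i^-)^2,
\end{aligned}
\end{equation}
where $a=\frac r3\sqrt{1-r^{-3}}$, $b=r/\sqrt3$ and $dr=\sqrt{1-r^{-3}}\,dt$. The function $r$ is smooth on $M$, and equals $1$ on the zero section. Deleting the terms $r^{-3}$ gives the cone $\cC=(0,\infty)\times\Sigma$.

From now until the end of \S\ref{sec:gauge}, $Z$ denotes either $M$ or $\cC$. We identify the regions $\{r\geq2\}$ of the two spaces. A tensor has \textit{order} $\mu$ if its $j$-th derivative is $O(r^{\mu-j})$ for all $j$. By \eqref{eq:phi}, the two $G_2$-structures differ by a constant multiple of $\sum_{\mathrm{cyc}}e_1^-\wedge e_{23}^+$, which has order $-3$.

On $M$ one computes $\nabla^*\nabla f(r)=-(1-r^{-3})f''-6f'/r$. Hence on both spaces
\begin{align}\label{eq:super}
\nabla^*\nabla r^{-\nu}\geq\nu(5-\nu)\,r^{-\nu-2}\qquad(0<\nu<5).
\end{align}

\subsection{A circle of associatives}

Fix an integer $m\geq0$, on which all constants may depend. Let $\qi,\qj$ be the usual unit quaternions, and consider the elements
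\[
R_\tau=(1,e^{\qi\tau/2},e^{\qi m\tau}),\qquad\sigma=(\qi,\qj,\qj)
\]
of $\SU(2)^3$. Then $\sigma$ acts as an involution, and $\sigma R_\tau\sigma^{-1}=R_{-\tau}$. The generator $X$ of $R_\tau$ has no zeros. Its length $\ell=|X|$ is comparable to $r$, and $|\nabla X|$ is bounded.

Let $\T_0=\{(e^{\qi\tau_1},1,1)\}$ if $m\geq1$, and $\T_0=\{(e^{\qi\tau_1},1,e^{\qj\tau_2})\}$ if $m=0$. This group commutes with $\sigma$ and $R_\tau$. Let $\T$ be the torus generated by $\T_0$ and the $R_\tau$.

Split $\HH=\HH_+\oplus\HH_-$ into the $\pm1$-eigenspaces of $v\mapsto\qj v\bar\qi$, which are planes, and let $\pi_-$ be the projection to $\HH_-$. Put $\hat v=v/|v|$ on $\cC$. On $M$ put $\hat v=f(|v|)v$, where $f$ is smooth, positive, constant near $0$, and such that $\hat v=v/|v|$ for $r\geq2$. Define $h\in\R$, $\zeta\in\C$ and $w:Z\to\R\oplus\HH_-\cong\R^3$ by
\[
\bar p\,\qi\,p=h\,\qi+\zeta\,\qj,\qquad w=\left(h,\;\pi_-(\bar\zeta^m\hat v)\right).
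\]
The symmetries act on these functions as follows:
\[
R_\tau:(\zeta,w)\mapsto(e^{\qi\tau}\zeta,w),\qquad\sigma:(\zeta,w)\mapsto(\bar\zeta,-w),
\]
while $\T_0$ fixes $\zeta$ and acts on $w$ by rotations of $\R^3$. The fixed locus of $\sigma$ is the connected 3-manifold $Q=\{\zeta=1,\ v\in\HH_+\}$, and
\[
L:=w^{-1}(0)=\bigcup_\tau R_\tau Q.
\]

The map $w$ is a submersion along $L$, and it is independent of $r$ for $r\geq2$. Choose $c_0>0$ so small that $dw$ is surjective and $\zeta\neq0$ on the closure of $U=\{|w|<3c_0\}$. Let $\chi$ be a cut-off function of $|w|$, with values in $[0,1]$, equal to $1$ for $|w|\leq c_0$ and to $0$ for $|w|\geq2c_0$. The matrix
\[
\Gamma_{ij}=\chi\,\ell^2\langle dw_i,dw_j\rangle+(1-\chi)\delta_{ij}
\]
is uniformly positive definite. We define $x:Z\to\R^3$ and $\theta:U\to\R/2\pi\mathbb{Z}$ by
\[
x=\Gamma^{-1/2}w,\qquad\theta=\arg\zeta-\chi\,\ell^2\sum_i\langle d\arg\zeta,dx_i\rangle\,x_i.
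\]
They transform under $\T$ and $\sigma$ in the same way as $w$ and $\arg\zeta$, and they have order $0$. On $\cC$ they are invariant under dilations, and the versions on $M$ and $\cC$ differ by terms of order $-3$. The function $|x|$ is bounded, and the distance to $L$ is comparable to $r|x|$.

Orient $\R^4=\R^3\times\R$ by $dx_{123}\wedge d\theta$.

\begin{lemma}\label{lem:coords}
Along $L$, the forms $\ell\,dx_i$, $\ell\,d\theta$ are orthonormal, and $\ell^2d\theta$ is dual to $X$. For one of the two orientations of $\R\oplus\HH_-$, the form $(x,\theta)^*\eta\wedge\psi$ vanishes along $L$ for every anti-self-dual 2-form $\eta$ on $\R^4$.
\end{lemma}

\begin{proof}
By $R_\tau$-invariance it suffices to work along $Q$. There the $\ell\,dx_i$ are orthonormal and orthogonal to $d\theta$, by construction. These four 1-forms and the vector field $X$ are odd under $\sigma$, so they are normal to $Q$. Since $dx_i(X)=0$ and $d\theta(X)=1$, the first statement follows.

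The fixed 3-plane of an involution in $G_2$ is associative. So along $Q$ we have, up to sign, $\psi=\mathrm{vol}_4-\sum_{\mathrm{cyc}}dy_{23}\wedge\omega_1$. Here the $dy_i$ are a co-frame of $Q$, and the $\omega_i$ are a basis of self-dual forms for an orientation $\mathrm{vol}_4$ of the normal bundle. Anti-self-dual normal 2-forms have zero wedge product with $\psi$. As $Q$ is connected, we can orient $\R\oplus\HH_-$ so that $dx_{123}\wedge d\theta$ is a positive multiple of $\mathrm{vol}_4$ everywhere on $Q$.
\end{proof}

We fix this orientation. Letting $r\to\infty$ shows that it is the same for $M$ and $\cC$.

\section{$G_2$ Gauge Theory}\label{sec:gauge}

Identify $\su(2)$ with Euclidean $\R^3$ and its cross product. For a connection $A$, put $\cE(A)=*(F_A\wedge\psi)$. The Bianchi identity gives $d_A^*\cE(A)=0$. On pairs $u=(\xi,\alpha)$ of an adjoint-valued function and 1-form, we have the twisted Dirac operator
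\[
D_A(\xi,\alpha)=\left(d_A^*\alpha,\;d_A\xi+*(\psi\wedge d_A\alpha)\right).
\]
Since the metric is Ricci-flat, the Lichnerowicz formula reads
\[
D_A^2u=\nabla_A^*\nabla_Au+F_A\cdot u,
\]
where $F_A\cdot u$ is a universal linear combination of brackets of components of $F_A$ and $u$. We write $D$ for the untwisted operator.

\subsection{The Model Solution}

For $x\in\R^3$, put $n=x/|x|$ and $\langle x\rangle=(1+|x|^2)^{1/2}$. The Prasad--Sommerfield monopole \cite{PS}, viewed as a $\theta$-independent connection on $\R^4$, is
\begin{align}\label{eq:BPS}
I=-\left(1-K(|x|)\right)[n,dn]+H(|x|)\,n\,d\theta,& &K(s)=\frac{s}{\sinh s},\quad H(s)=\coth s-\frac1s.
\end{align}
It is smooth and anti-self-dual, and it is invariant under $(x,\theta)\mapsto(-x,-\theta)$. From the formula, $|\nabla_I^jF_I|\leq C_j\langle x\rangle^{-2-j}$, and the components of $F_I$ at $x=0$ span $\su(2)$. For the smooth section $N_I=\tanh(|x|)\,n$, both $\nabla_IN_I$ and $F_I-\langle F_I,N_I\rangle N_I$ are $O(e^{-3|x|/4})$, together with all their derivatives.

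We use one result from the theory of monopoles \cite{Taubes}, \cite[Ch.~3]{AH}: the $\theta$-independent solutions of
\begin{align}\label{eq:zeromodes}
d_I^*\alpha=0,\qquad d_I^+\alpha=0
\end{align}
which are square-integrable over $\R^3$ form a space of dimension four. The contractions of $F_I$ with constant vectors in $\R^4$ are four independent solutions. So every square-integrable solution is \emph{odd} under $(x,\theta)\mapsto(-x,-\theta)$.

Pull $I$ back to $\R^7=\R^3_y\times\R^4$, where it is a $G_2$-instanton for the flat structure.

\begin{lemma}\label{lem:liouville}
Let $\mu\in[0,1]$, and let $u$ solve $\nabla_I^*\nabla_Iu+\mu F_I\cdot u=0$ on $\R^7$. Suppose that $u$ is independent of $\theta$, is invariant under $(y,x,\theta)\mapsto(y,-x,-\theta)$, and satisfies $|u|\leq C\langle x\rangle^{-3/4}$. Then $u=0$.
\end{lemma}

\begin{proof}
Interior estimates on balls of radius $\langle x\rangle/2$, in radial gauge, give $|\nabla_I^ju|\leq C_j\langle x\rangle^{-3/4-j}$. Thus every derivative of positive order lies in $L^2(\R^3_x)$, uniformly in $y$.

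Let $\nabla'$ and $D'$ be the parts of $\nabla_I$ and $D_I$ which differentiate along $\R^4$. The equation is
\[
\sum_i\partial_{y_i}^2u=\mathcal{N}u,\qquad\mathcal{N}:=(1-\mu)\nabla'^*\nabla'+\mu D'^2.
\]
Let $u'$ be $u$ or any of its $y$-derivatives. For fixed $y$ we can integrate by parts in $x$, since the boundary term on $|x|=R$ is $O(R^{-1/2})$. This gives
\begin{align}\label{eq:positive}
\int_{\R^3_x}\langle\mathcal{N}u',u'\rangle=\int_{\R^3_x}(1-\mu)|\nabla'u'|^2+\mu|D'u'|^2\geq0.
\end{align}
If $u'$ is a derivative of positive order, pair its equation with $u'$ times the square of a cut-off function of $y$. By \eqref{eq:positive},
\[
\int_{\{|y|<R\}\times\R^3_x}|\partial_yu'|^2\leq CR^{-2}\int_{\{|y|<2R\}\times\R^3_x}|u'|^2.
\]
Applying this twice bounds the integral of $|\partial_y^3u|^2$ over $\{|y|<R\}\times\R^3_x$ by $CR^{-1}$. So $u$ is a polynomial in $y$, and being bounded it is independent of $y$. Then $\mathcal{N}u=0$, and \eqref{eq:positive} gives $D'u=0$ for every value of $\mu$.

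Next we show that $u\in L^2(\R^3_x)$. The $\theta$-component of $\nabla_Iu$ is $H[n,u]$, so the part of $u$ orthogonal to $n$ is square-integrable. The scalar-valued pair $\langle u,N_I\rangle$ tends to zero at infinity. Its image under the Euclidean Dirac operator of $\R^3_x$ is bounded by $C|u||\nabla_IN_I|$, which decays exponentially. Hence $\langle u,N_I\rangle$ is the convolution of this image with the fundamental solution, and is $O(|x|^{-2})$. So $u\in L^2$.

Finally, identify $\Lambda^1\R^3_y$ with $\Lambda^+\R^4$. Up to constant factors, $D'$ is then the sum of the operator $d_I^*\oplus d_I^+$ on $\Lambda^1\R^4$ and its adjoint on $\Lambda^0\oplus\Lambda^+$. As $I$ is anti-self-dual, $D'^2=\nabla'^*\nabla'$ on $\Lambda^0\oplus\Lambda^+$, so this component of $u$ vanishes by the maximum principle. The remaining component is a square-integrable solution of \eqref{eq:zeromodes}. It is both odd and even, so it vanishes too.
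\end{proof}

\subsection{Weighted Estimates}

Let $k$ be a positive integer. On $Z$, put
\[
\eps=1/k,\qquad\rho=(\eps^2+|x|^2)^{1/2}.
\]
Constants are independent of $k$ unless we say otherwise. We will often use that $\rho$ is bounded, and that $e^{-k|x|/2}\leq C_c(\eps/\rho)^c$ for each $c>0$. The natural length scale is $r\rho$, and we define
\[
\|u\|_{j;\nu,\delta}=\sum_{i=0}^j\sup_Z\,r^{\nu+i}\rho^{\delta+i}|\nabla^iu|.
\]
We write $u=\cO(W)$ if $|\nabla^ju|\leq C_j(r\rho)^{-j}W$ for all $j\geq0$.

All connections below have curvature $\cO(r^{-2}\rho^{-2})$. For a small fixed $c>0$, rescale the ball of radius $c\,r\rho$ about a point to unit size. In normal coordinates and radial gauge, the metric and connection then have uniformly bounded derivatives. So interior elliptic estimates hold on these balls with uniform constants.

\begin{lemma}\label{lem:green}
Let $0<\nu<5$ and $0<\delta<1$, and consider a Euclidean vector bundle over $Z$ with such a connection. For each continuous section $f$ with $\|f\|_{0;\nu+2,\delta+2}<\infty$, the equation $\nabla^*\nabla u=f$ has a unique weak solution $u=\cG f$ with $r^\nu|u|$ bounded. Moreover
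\[
\|\cG f\|_{j+1;\nu,\delta}\leq C_j\|f\|_{j;\nu+2,\delta+2}\qquad(j\geq0).
\]
\end{lemma}

\begin{proof}
On $\R^3$ we have $-\sum\partial_{x_i}^2\rho^{-\delta}\geq\delta(1-\delta)\rho^{-\delta-2}$. On $Z$, Lemma \ref{lem:coords} gives $\langle dx_i,dx_j\rangle=\ell^{-2}(\delta_{ij}+O(|x|))$, and $\nabla^*\nabla x_i=O(r^{-2})$. By the chain rule, for some $c>0$,
\[
\nabla^*\nabla(r^{-\nu}\rho^{-\delta})\geq r^{-\nu-2}\left(2c\rho^{-\delta-2}-C\rho^{-\delta-1}\right)\geq r^{-\nu-2}\left(c\rho^{-\delta-2}-C'\right).
\]
Put $W=r^{-\nu}(\rho^{-\delta}+C'')$, which is comparable to $r^{-\nu}\rho^{-\delta}$. If $C''$ is large, then \eqref{eq:super} gives $\nabla^*\nabla W\geq c\,r^{-\nu-2}\rho^{-\delta-2}$.

Solve $\nabla^*\nabla u=f$ on $\{R^{-1}\leq r\leq R\}$ with zero boundary values. Kato's inequality $\nabla^*\nabla|u|\leq|f|$ and the maximum principle give $|u|\leq c^{-1}\|f\|_{0;\nu+2,\delta+2}W$. Letting $R\to\infty$ and using interior estimates, we obtain a solution with the stated bounds.

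If $f=0$ and $r^\nu|u|$ is bounded, choose $\nu'\in(\nu,5)$. By \eqref{eq:super} and the maximum principle, $|u|$ is bounded by every positive multiple of $1+r^{-\nu'}$. So $u=0$.
\end{proof}

By uniqueness, $\cG$ commutes with the symmetries of the data. On $\cC$ it also takes homogeneous sections to homogeneous sections.

\subsection{Approximate Solutions}

From now on $n=x/|x|$ is a function on $Z\setminus L$. Define an $\su(2)$-bundle $E\to Z$ with two trivialisations, the \textit{inner gauge} over $U$ and the \textit{outer gauge} over $Z\setminus L$, related by
\begin{align}\label{eq:transition}
u_{\mathrm{out}}=\exp(k\theta\ad n)\,u_{\mathrm{in}}.
\end{align}
This makes sense because $k$ is an integer. Since $Z$ is 2-connected, $E$ is the adjoint bundle of a unique $\SU(2)$-bundle, and we can work with connections on $E$.

Lift the symmetries to $E$ as follows. In both gauges, $\sigma$ acts trivially on $\su(2)$, and $\T_0$ acts by the rotations through which it acts on $x$. The element $R_\tau$ acts trivially in the inner gauge, and by $\exp(k\tau\ad n)$ in the outer gauge. These prescriptions are compatible with \eqref{eq:transition}. For the rest of this section, \textit{invariant} means invariant under all of these lifts.

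Write $K_k=K(k|x|)$ and $H_k=H(k|x|)$. In the outer gauge, define
\begin{align}\label{eq:A0}
A_0=-(1-\chi K_k)[n,dn]+\chi k(H_k-1)\,n\,d\theta,& &N=\tanh(k|x|)\,n,
\end{align}
with one convention: the term $\chi K_k[n,dn]$ denotes the $E$-valued 1-form given by this expression in the \emph{inner} gauge. Thus in the outer gauge it is rotated by $\exp(k\theta\ad n)$.

The connection $d-\ad[n,dn]$ makes $n$ parallel, so passing from the outer to the inner gauge adds $k\,n\,d\theta$ to it. In the inner gauge we therefore have
\begin{align}\label{eq:A0in}
A_0=-(1-\chi K_k)[n,dn]+k(1-\chi+\chi H_k)\,n\,d\theta.
\end{align}
Where $\chi=1$, this is the pull-back of $I$ by $(kx,k\theta)$. So $A_0$ is a smooth invariant connection on $E$. The section $N$ is smooth, $\T$-invariant, and odd under $\sigma$.

\begin{lemma}\label{lem:A0}
The curvature $F_0$ of $A_0$ and the error $\cE_0=\cE(A_0)$ satisfy
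\begin{align*}
F_0&=\cO(r^{-2}\rho^{-2}),&F_0-\langle F_0,N\rangle N&=\cO(e^{-k|x|/2}r^{-2}\rho^{-2}),\\
\cE_0&=\cO(r^{-2}\rho^{-1}),&\cE_0-\langle\cE_0,N\rangle N&=\cO(e^{-k|x|/2}r^{-2}\rho^{-1}),
\end{align*}
and $\nabla_{A_0}N=\cO(e^{-k|x|/2}r^{-1}\rho^{-1})$.
\end{lemma}

\begin{proof}
Where $\chi=1$, the bounds on $F_0$ and $N$ are those of $I$, rescaled. In this region $F_0=\sum_iF^i\,(x,\theta)^*\eta_i$, where the $\eta_i$ are constant anti-self-dual forms, $F^i=\cO(\rho^{-2})$, and $F^i-\langle F^i,N\rangle N=\cO(e^{-k|x|/2}\rho^{-2})$. The forms $(x,\theta)^*\eta_i\wedge\psi$ do not depend on $k$, have order $-2$, and vanish along $L$ by Lemma \ref{lem:coords}. So they are $\cO(r^{-2}\rho)$, which gives the bounds on $\cE_0$.

Elsewhere $|x|$ is bounded below. In the outer gauge, $A_0$ then differs by $\cO(e^{-k|x|/2}r^{-1})$ from $-[n,dn]-\chi|x|^{-1}n\,d\theta$, because the exponential decay absorbs the powers of $k$ produced by differentiating. The latter connection does not depend on $k$, has order $-1$, and makes $n$ parallel. All the bounds follow.
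\end{proof}

The error $\cE_0$ is not small away from $L$. However, it is almost parallel to $N$ there, so a linear equation removes most of it.

\begin{prop}\label{prop:A1}
There is a real 1-form $\beta=\cO(r^{-1}\rho^{-1/4})$ such that $A_1=A_0+\beta N$ is invariant and
\[
\cE_1:=\cE(A_1)=\cO(\eps^{1/2}r^{-2}\rho^{-7/4}).
\]
The curvature $F_1$ of $A_1$ is $\cO(r^{-2}\rho^{-2})$, and its component orthogonal to $n$ satisfies $|F_1^\perp|\leq Ce^{-k|x|/2}r^{-2}\rho^{-2}$. On $\cC$, the connection $A_1$ is invariant under dilations.
\end{prop}

\begin{proof}
Let $f=\langle\cE_0,N\rangle$. Then $D(0,f)=\cO(r^{-3}\rho^{-2})$. By Lemma \ref{lem:green} with $\nu=1$ and $\delta=\frac14$,
\[
(\beta_0,\beta):=-\cG D(0,f)=\cO(r^{-1}\rho^{-1/4}).
\]
The pair $D(\beta_0,\beta)+(0,f)$ lies in the kernel of $D$ and is $O(r^{-2})$ for fixed $k$. By the uniqueness in Lemma \ref{lem:green} it is zero, so
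\[
d\beta_0+*(\psi\wedge d\beta)=-f.
\]
Since $d_{A_0}^*\cE_0=0$, we also have
\[
\nabla^*\nabla\beta_0=-d^*f=\langle\cE_0,\nabla_{A_0}N\rangle=\cO(e^{-k|x|/2}r^{-3}\rho^{-2})=\cO(\eps^{3/4}r^{-3}\rho^{-11/4}).
\]
Lemma \ref{lem:green} with $\delta=\frac34$ therefore gives $\beta_0=\cO(\eps^{3/4}r^{-1}\rho^{-3/4})$.

As $[N,N]=0$, we have $F_1=F_0+d\beta\,N-\beta\wedge\nabla_{A_0}N$. This gives the bounds on $F_1$, and
\[
\cE_1=(\cE_0-fN)-d\beta_0\,N-*(\psi\wedge\beta\wedge\nabla_{A_0}N).
\]
The first two terms are $\cO(\eps^{3/4}r^{-2}\rho^{-7/4})$. The third is $\cO(e^{-k|x|/2}r^{-2}\rho^{-5/4})$, hence $\cO(\eps^{1/2}r^{-2}\rho^{-7/4})$. Finally, $\beta$ is $\T$-invariant and odd under $\sigma$, like $f$ and $N$. So $\beta N$ is invariant. The statement about dilations follows in the same way.
\end{proof}

The weighted norms defined by $A_0$ and $A_1$ are uniformly equivalent, since $\beta N=\cO(r^{-1}\rho^{-1})$.

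\subsection{Deformation Theory}

Let $\cX_\nu$ be the Banach space of invariant $C^1$ pairs $u=(\xi,\alpha)$ with values in $E$ for which $\|u\|_{\cX_\nu}:=\|u\|_{1;\nu,3/4}$ is finite. Write $D_1=D_{A_1}$, and let $\cG$ now be the operator of Lemma \ref{lem:green} for $A_1$. Then
\[
\cK u:=\cG(F_1\cdot u)
\]
is a bounded operator on $\cX_\nu$ for $0<\nu<5$. The large weight of the circle action makes the curvature term small away from $L$.

\begin{lemma}\label{lem:mass}
For $u\in\cX_\nu$, we have $|F_1\cdot u|\leq C(\eps/\rho)\,r^{-\nu-2}\rho^{-11/4}\|u\|_{\cX_\nu}$.
\end{lemma}

\begin{proof}
This is immediate where $|x|\leq\eps$, so suppose that $|x|\geq\eps$. In the outer gauge, invariance under $R_\tau$ says that $\mathcal{L}_Xu=k[n,u]$. Since $dn(X)=0$ and $d\theta(X)=1$, formula \eqref{eq:A0} gives
\[
\left|(\nabla_{A_0})_Xu-k(1-\chi+\chi H_k)[n,u]\right|\leq|\nabla X||u|.
\]
Here $1-\chi+\chi H_k\geq H(1)>0$. So the component of $u$ orthogonal to $n$ satisfies
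\[
|u^\perp|\leq C\eps\left(r|\nabla u|+|u|\right)\leq C(\eps/\rho)\,r^{-\nu}\rho^{-3/4}\|u\|_{\cX_\nu}.
\]
Now use $|F_1\cdot u|\leq C(|F_1||u^\perp|+|F_1^\perp||u|)$ and Proposition \ref{prop:A1}.
\end{proof}

\begin{prop}\label{prop:linear}
Let $0<\nu<5$. For all large $k$, the operator $1+\cK$ is invertible on $\cX_\nu$, and its inverse is bounded independently of $k$.
\end{prop}

\begin{proof}
By the method of continuity, it is enough to prove that $\|u\|_{\cX_\nu}\leq C\|u+\mu\cK u\|_{\cX_\nu}$ for all large $k$ and all $\mu\in[0,1]$. If this fails, there are $k_i\to\infty$, $\mu_i\to\mu$ and $u_i$ such that
\[
\|u_i\|_{\cX_\nu}=1,\qquad\|u_i+\mu_i\cK u_i\|_{\cX_\nu}\to0.
\]
By Lemma \ref{lem:green}, there are $c>0$ and points $z_i$ at which $r^{\nu+2}\rho^{11/4}|F_1\cdot u_i|\geq c$. Lemma \ref{lem:mass} gives $\rho(z_i)\leq C\eps_i$, and the bound on $F_1$ shows that $r^\nu\rho^{3/4}|u_i|$ is bounded below at $z_i$. After moving $z_i$ by some $R_\tau$, we can find $z_i'\in Q$ within distance $C\eps_ir(z_i)$ of it.

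Take normal coordinates at $z_i'$, rescaled so that $\eps_i\ell(z_i')$ becomes the unit of length. Choose them so that $\varphi$ is standard at the origin, with $\ell\,dx_j,\ell\,d\theta$ as the co-frame of the normal space $\R^4$. In these coordinates $\sigma$ is $(y,x,\theta)\mapsto(y,-x,-\theta)$. By Lemma \ref{lem:coords}, the following limits hold smoothly on compact subsets of $\R^7$. The $G_2$-structure tends to the flat one, $(k_ix,k_i\theta)$ tends to the projection to $\R^4$, and $\eps_iX$ tends to $\partial_\theta$. In the inner gauge $A_1$ tends to $I$, since the rescaled size of $\beta N$ is $O(\eps_i^{3/4})$.

Written in orthonormal frames, the sections $r(z_i')^\nu\eps_i^{3/4}u_i$ are locally bounded in $C^1$. A subsequence converges locally uniformly to some $u$ with $|u|\leq\langle x\rangle^{-3/4}$. The lower bound at $z_i$ shows that $u\neq0$. The limit is independent of $\theta$ and invariant under $\sigma$.

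The sections $-\mu_i\cK u_i$, normalised in the same way, have the same limit. They satisfy $\nabla^*\nabla(-\mu_i\cK u_i)=-\mu_iF_1\cdot u_i$. So $u$ is a weak, and hence smooth, solution of $\nabla_I^*\nabla_Iu+\mu F_I\cdot u=0$. This contradicts Lemma \ref{lem:liouville}.
\end{proof}

We take $k$ so large that the proposition holds for $\nu=1,2,4$, on both $M$ and $\cC$. For these weights, put $\cP=(1+\cK)^{-1}\cG$. If $f$ is invariant and $\|f\|_{0;\nu+2,11/4}$ is finite, then $\cP f$ is the unique solution of $D_1^2u=f$ in $\cX_\nu$, and
\begin{align}\label{eq:P}
\|\cP f\|_{\cX_\nu}\leq C\|f\|_{0;\nu+2,11/4}.
\end{align}

\subsection{Complete Solutions}

\begin{prop}\label{prop:exact}
For all large $k$ there is an invariant $G_2$-instanton $A^Z=A_1+\alpha$ on $E\to Z$, with $\alpha=\cO(\eps^{1/2}r^{-1}\rho^{-3/4})$. It has holonomy $\SU(2)$, and its curvature satisfies
\begin{align}\label{eq:curvature}
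|F_{A^Z}|\leq Cr^{-2}\rho^{-2}\ \text{ on }Z,& &|F_{A^Z}|\geq C^{-1}k^2r^{-2}\ \text{ on }\{|x|\leq\eps\}.
\end{align}
The connection $A^{\cC}$ is the pull-back of a nearly K\"ahler instanton $B$ on $\Sigma$.
\end{prop}

\begin{proof}
Let $q$ be the symmetric bilinear map with $q(u,u)=\left(0,\;[\alpha,\xi]+\frac12*(\psi\wedge[\alpha\wedge\alpha])\right)$ for $u=(\xi,\alpha)$. The product of $u\in\cX_1$ and $u'\in\cX_\nu$ has weight $r^{-\nu-1}\rho^{-3/2}$, which is at most $Cr^{-\nu-1}\rho^{-7/4}$. So \eqref{eq:P} and Proposition \ref{prop:A1} give
\begin{align}\label{eq:quadratic}
\|\cP D_1q(u,u')\|_{\cX_\nu}\leq C\|u\|_{\cX_1}\|u'\|_{\cX_\nu},& &\|\cP D_1\cE_1\|_{\cX_1}\leq C\eps^{1/2}.
\end{align}
By the contraction principle, for large $k$ the equation
\begin{align}\label{eq:fixed}
u=-\cP D_1\left(\cE_1+q(u,u)\right)
\end{align}
has a unique solution in a small fixed ball of $\cX_1$, and $\|u\|_{\cX_1}\leq C\eps^{1/2}$. Interior estimates show inductively that $u$ is smooth, with $u=\cO(\eps^{1/2}r^{-1}\rho^{-3/4})$.

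The pair $D_1u+\cE_1+q(u,u)$ lies in the kernel of $D_1$. It belongs to $\cX_2$, because powers of $\rho$ do not affect finiteness of the norms when $k$ is fixed. As $D_1^2$ is injective on $\cX_2$, this pair vanishes. For $A=A_1+\alpha$, its 1-form component reads
\[
\cE(A)+d_A\xi=0.
\]
Applying $d_A^*$ gives $\nabla_A^*\nabla_A\xi=0$. Since $\xi=O(r^{-1})$, Lemma \ref{lem:green} shows that $\xi=0$. So $A^Z:=A$ is a $G_2$-instanton.

We have $A^Z-A_0=\cO(r^{-1}\rho^{-1/4})$, and so $F_{A^Z}=F_0+\cO(r^{-2}\rho^{-5/4})$. On $\{|x|\leq\eps\}$, the first term is the pull-back of $F_I$ by $(kx,k\theta)$, and the second is $O(k^{5/4}r^{-2})$. Since $F_I$ has no zeros, \eqref{eq:curvature} follows. It also follows that the components of the curvature span $\su(2)$ at points of $L$, so the holonomy is $\SU(2)$.

On $\cC$, let dilations act on pairs by pull-back, with $\xi$ rescaled like the length of a 1-form. This action preserves the norm of $\cX_1$ and equation \eqref{eq:fixed}, so it fixes $u$. Hence $A^{\cC}=B+\varsigma\,dr/r$, where the connection $B$ and the section $\varsigma$ are pulled back from $\Sigma$. The radial component of the Yang--Mills equation is $d_B^*d_B\varsigma=0$, so $d_B\varsigma=0$. Then $\varsigma$ is parallel for $A^{\cC}$, and it vanishes because the holonomy is $\SU(2)$.
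\end{proof}

To compare the two solutions, cover $Z$ by $U$ and $V=\{|w|>2c_0\}$. On $U\cap V$ we have $x=w$ and $\theta=\arg\zeta$. So over $\{r\geq2\}$ the transition function \eqref{eq:transition} on $U\cap V$ is the same for $M$ and $\cC$, and so are the lifts of the symmetries. This identifies the two bundles equivariantly over the end.

\begin{lemma}\label{lem:rate}
For large $k$, the difference $A^M-A^{\cC}$ has order $-4$.
\end{lemma}

\begin{proof}
Fix $k$, and allow the constants in statements about order to depend on it. Superscripts indicate the space on which an object is defined. Let $\chi_R$ be a cut-off function of $r/R$, equal to $0$ for $r\leq R$ and to $1$ for $r\geq2R$, where $R\geq2$.

In the inner gauge over $U$, the connection \eqref{eq:A0in} is a smooth expression in $\chi$ and $x$ which is linear in $dx$ and $d\theta$. In the outer gauge over $V$ it is the same for both spaces. So $A_0^M-A_0^{\cC}$ has order $-4$, and similarly $N^M-N^{\cC}$ has order $-3$.

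By the definition of $\beta$, it follows that $\nabla^*\nabla(\beta^M-\chi_R\beta^{\cC})$ has order $-6$ on $M$. Apply the existence part of Lemma \ref{lem:green} with $\nu=4$, and the uniqueness part with $\nu=1$. This shows that $\beta^M-\chi_R\beta^{\cC}$ has order $-4$, and hence so does $A_1^M-A_1^{\cC}$.

Let $u^M,u^{\cC}$ be the solutions of \eqref{eq:fixed}, and put $u_\pm=u^M\pm\chi_Ru^{\cC}$. These are invariant pairs on $M$. If $R$ is large, depending on $k$, then $\|u_+\|_{\cX_1}\leq C\eps^{1/2}$ with $C$ independent of $k$. Subtracting the equations $D_1^2u+D_1(\cE_1+q(u,u))=0$ on the two spaces gives
\[
D_1^2u_-+D_1q(u_+,u_-)=f
\]
on $M$, where $f$ is invariant and has order $-6$. Therefore
\[
u_-+\cP D_1q(u_+,u_-)=\cP f\in\cX_4.
\]
By \eqref{eq:quadratic}, the operator $1+\cP D_1q(u_+,\cdot\,)$ is invertible both on $\cX_1$ and on its subspace $\cX_4$. So $u_-\in\cX_4$, and interior estimates bound its higher derivatives.
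\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Take $A_{k,m}=A^M$ and $B_{k,m}=B$. Parts (1) and (2) follow from Proposition \ref{prop:exact} and Lemma \ref{lem:rate}.

The submanifold $L\cap\Sigma$ has co-dimension three in $\Sigma$. So $\int_\Sigma\rho^{-4}\leq Ck$, and $\{|x|\leq\eps\}\cap\Sigma$ has volume comparable to $k^{-3}$. Part (3) now follows from \eqref{eq:curvature}.

For (4), both stabilisers contain $\T$. Both are contained in the closed subgroup $S\subset\SU(2)^3$ preserving the function $|F_B|=\lim r^2|F_{A^M}|$ on $\Sigma$. Suppose that $\dim S>\dim\T$. The root spaces of the three factors are non-trivial and pairwise inequivalent representations of $\T$. Hence either $S$ contains one of the factors, or $m\geq1$ and $S$ contains the circle $\{(1,1,e^{\qi\tau})\}$.

Each of these four groups moves a point of $L\cap\Sigma$ to a point where $|w|\geq1$. Indeed, each of the first two factors acts transitively on the variable $p$, while the third factor and the circle both contain $(1,1,\qi)$, and $\qi\HH_+=\HH_-$. By \eqref{eq:curvature}, $|F_B|\geq C^{-1}k^2$ at the first point and $|F_B|\leq C$ at the second. This is a contradiction for large $k$.
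\end{proof}

\section{Decay of Invariant Instantons}\label{sec:decay}

We now prove Theorem \ref{thm:B}. Embed the Lie algebra $\mathfrak{g}$ of $G$ in some $\mathfrak{u}(d)$, and use the induced inner product. Any other invariant inner product only changes $C_G$. In this section constants depend only on $G$, unless we say otherwise.

\subsection{The Reduced Equations}

The third factor of $\SU(2)^3$ acts freely on $\Sigma$. By \eqref{eq:MC}, it exhibits $\Sigma$ as the spin frame bundle of the unit sphere $S^3$, with solder form $e^-$ and Levi-Civita connection $e^+$. Away from the zero section, a connection invariant under this factor can be written in temporal gauge as
\[
A=\mathsf{A}-\sum_i\phi_i\,e_i^+.
\]
Here $\mathsf{A}$ is a path of connections over $S^3$, and $\phi=\sum\phi_ie_i^-$ is a path of adjoint-valued 1-forms on $S^3$.

Below, norms and operators applied to these data are those of the unit sphere and of $\mathsf{A}$. Put
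\[
\phi\circ\tilde\phi=\tfrac12*[\phi\wedge\tilde\phi],\qquad\phi^2=\phi\circ\phi,\qquad P=\phi^2-\phi,\qquad\Theta=*F_{\mathsf{A}},\qquad\curl=*d_{\mathsf{A}}.
\]
Thus $(\phi^2)_1=[\phi_2,\phi_3]$, and the trilinear form $\langle\,\cdot\circ\cdot\,,\,\cdot\,\rangle$ is symmetric. We use the variable $s=\log(r^3-1)\in\R$, for which $ds=dt/a$, and write a prime for $\partial_s$. The function $\kappa=a^2/b^2=\frac13(1-r^{-3})$ satisfies $\kappa'=\kappa(1-3\kappa)$.

The reduced equations resemble those of Kapustin--Witten \cite{KW}. As in that theory, they imply a second-order equation for $\phi$ to which the maximum principle applies.

\begin{lemma}\label{lem:reduced}
The connection $A$ is a $G_2$-instanton if and only if
\begin{align}\label{eq:first}
\phi'=P-\kappa(\Theta+\phi),\qquad\mathsf{A}'=-\curl\phi,\qquad d_{\mathsf{A}}^*\phi=0.
\end{align}
In that case
\begin{align}\label{eq:second}
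\phi''+4\kappa\phi'-\kappa\nabla^*\nabla\phi=2\phi\circ P-(1-\kappa)P.
\end{align}
\end{lemma}

\begin{proof}
From \eqref{eq:MC} we compute
\begin{align}\label{eq:Fred}
F_A=ds\wedge\Big(\mathsf{A}'-\sum_i\phi_i'e_i^+\Big)-\sum_{i,j}\nabla_j\phi_i\,e_j^-\wedge e_i^++\sum_{\mathrm{cyc}}\left(P_1\,e_{23}^++(\Theta_1+\phi_1)\,e_{23}^-\right).
\end{align}
Equation \eqref{eq:inst} says that $F_A$ is orthogonal to all contractions of $\varphi$. Contracting \eqref{eq:phi} with the vectors dual to $e_i^-$, $e_i^+$ and $dt$ gives the three equations \eqref{eq:first}, in that order.

For co-closed $\phi$, the Weitzenb\"ock formula on $S^3$ is
\begin{align}\label{eq:weitz}
\curl^2\phi=\nabla^*\nabla\phi+2\phi+2\Theta\circ\phi.
\end{align}
Put $\Xi=\kappa(\Theta+\phi)=P-\phi'$. Differentiating both expressions, and using $\Theta'=-\curl^2\phi$, gives
\[
(1-3\kappa)\Xi-2\phi\circ\Xi+\kappa(2P+\phi'-\nabla^*\nabla\phi)=2\phi\circ\phi'-\phi'-\phi''.
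\]
Substituting $\Xi=P-\phi'$ yields \eqref{eq:second}.
\end{proof}

\begin{lemma}\label{lem:cubic}
For all $\phi\in\R^3\otimes\mathfrak{g}$, we have $|\langle\phi,\phi^2\rangle|\leq C|\phi^2|^{3/2}$.
\end{lemma}

\begin{proof}
By homogeneity we may assume $|\phi^2|=1$, and we must bound $\langle\phi_1,[\phi_2,\phi_3]\rangle$. Diagonalise $\phi_1$ in $\mathfrak{u}(d)$, and divide its eigenvalues into clusters by cutting at every gap longer than $1$. Write $\phi_1=\Lambda+\Lambda'$ with both terms diagonal, $\Lambda$ scalar on each cluster, and $|\Lambda'|\leq C$.

Consider the matrix entries joining different clusters. Those of $\phi_2$ and $\phi_3$ are bounded, because $[\phi_1,\phi_2]$ and $[\phi_1,\phi_3]$ are. Hence so are those of $[\Lambda,\phi_2]=[\phi_1,\phi_2]-[\Lambda',\phi_2]$. All other entries of $[\Lambda,\phi_2]$ vanish. It follows that
\[
\langle\phi_1,[\phi_2,\phi_3]\rangle=\langle[\Lambda,\phi_2],\phi_3\rangle+\langle\Lambda',[\phi_2,\phi_3]\rangle
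\]
is bounded.
\end{proof}

Let $\mathcal{D}=\frac12(\partial_s^2+4\kappa\partial_s-\kappa\nabla^*\nabla)$, acting on functions on $\R\times S^3$. Pairing \eqref{eq:second} with $\phi$ gives
\begin{align}\label{eq:identity}
\mathcal{D}|\phi|^2=|\phi'|^2+\kappa|\nabla\phi|^2+2|\phi^2|^2-(3-\kappa)\langle\phi,\phi^2\rangle+(1-\kappa)|\phi|^2.
\end{align}
By Lemma \ref{lem:cubic} and Young's inequality,
\begin{align}\label{eq:sub}
\mathcal{D}|\phi|^2\geq|\phi'|^2+\kappa|\nabla\phi|^2+|\phi^2|^2+\tfrac23|\phi|^2-C.
\end{align}
In the same way $|P|^2\geq|\phi|^2-C$, and so \eqref{eq:Fred} gives
\begin{align}\label{eq:phiF}
|\phi|\leq a^2|F_A|+C.
\end{align}
In particular, if $A$ is smooth on $M$, then $\phi$ is bounded on $\{s\leq0\}$.

\subsection{Curvature Bounds}

\begin{prop}\label{prop:bounded}
Under either hypothesis of Theorem \ref{thm:B}, $|\phi|$ is bounded on $\R\times S^3$.
\end{prop}

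\begin{proof}
In this proof constants may depend on $A$.

(a) At a fixed point of $S^3$, the map $\phi(s):\R^3\to\mathfrak{g}$ is equivariant for the isotropy group $\SU(2)$. This group acts on $\mathfrak{g}$ through a homomorphism to $G$ which does not depend on $s$. Suppose that such an equivariant map has $\phi^2=0$. Its image $\mathfrak{a}$ is then abelian, and $[\gamma,\mathfrak{a}]\subset\mathfrak{a}$ for each $\gamma$ in the image of $\su(2)$. Since $\langle[\gamma,\mathfrak{a}],\mathfrak{a}\rangle=\langle\gamma,[\mathfrak{a},\mathfrak{a}]\rangle=0$, the action on $\mathfrak{a}$ is trivial, and so $\phi=0$. By homogeneity, $|\phi^2|\geq c|\phi|^2$ for all equivariant maps, for some $c>0$.

The function $f=|\phi|^2$ depends only on $s$, and \eqref{eq:sub} gives $\mathcal{D}f\geq c^2f^2-C$. For any $s_0$, consider $W=C'(1-(s-s_0)^2)^{-2}$ on $|s-s_0|<1$. If $C'$ is large, independently of $s_0$, then $\mathcal{D}W<c^2W^2-C$. So $f-W$ has no positive maximum, and $f(s_0)\leq C'$.

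(b) Let $\|\cdot\|$ be the norm of $L^2(S^3)$, and put $Y=\|\phi\|$ and $J=\int_{S^3}\langle\phi,\phi^2\rangle$. By \eqref{eq:phiF},
\begin{align}\label{eq:growth}
Y=o(r^2)=o(e^{2s/3})\quad\text{as }s\to\infty.
\end{align}
Pair \eqref{eq:weitz} with $\phi$, and use $|\curl\phi|^2\leq2|\nabla\phi|^2$. Together with \eqref{eq:first}, this gives
\[
\kappa\|\nabla\phi\|^2\geq2\kappa Y^2+2\int_{S^3}\langle\kappa\Theta,\phi^2\rangle,\qquad\kappa\Theta=\phi^2-(1+\kappa)\phi-\phi'.
\]
Insert this in the integral of \eqref{eq:identity}. Wherever $Y>0$, we obtain
\[
YY''+(Y')^2+4\kappa YY'\geq\|\phi'-\phi^2\|^2+3\|\phi^2\|^2-(5+\kappa)J+(1+\kappa)Y^2.
\]
Let $y=Y'/Y$. By Cauchy--Schwarz, $\|\phi'-\phi^2\|^2\geq(Y'-J/Y)^2\geq(Y')^2-2yJ$. So
\[
Y^2\left(y'+y^2+4\kappa y-1-\kappa\right)\geq3\|\phi^2\|^2-(5+\kappa+2y)J.
\]
By Lemma \ref{lem:cubic}, the right-hand side is bounded below when $|y|\leq1$. As $\kappa=\frac13+O(e^{-s})$, we conclude that
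\begin{align}\label{eq:riccati}
y'\geq\left(\tfrac23-y\right)(2+y)-C\left(Y^{-2}+e^{-s}\right)\quad\text{whenever }|y|\leq1.
\end{align}

Suppose that $Y$ is unbounded. Then there is an $s_0$ with $y(s_0)\geq0$ at which the error term in \eqref{eq:riccati} is less than $\frac16$. For $s\geq s_0$, the inequality gives $y'\geq\frac14$ whenever $0\leq y\leq\frac12$ and $Y\geq Y(s_0)$. So $Y$ increases from $s_0$ onwards, and $y\geq\frac12$ for $s\geq s_0+2$. Hence $Y^{-2}=O(e^{-s})$.

For large $s$, \eqref{eq:riccati} now gives $(\frac23-y)'\leq-2(\frac23-y)+Ce^{-s}$ wherever $y\leq\frac23$. It follows that $y\geq\frac23-Ce^{-s}$, so that $Y\geq c\,e^{2s/3}$ with $c>0$. This contradicts \eqref{eq:growth}.

Thus $Y$ is bounded. The operator $\mathcal{D}$ is uniformly elliptic on $\{s\geq-1\}$, and $\mathcal{D}|\phi|^2\geq-C$. The mean value inequality for subsolutions therefore bounds $|\phi|$ on $\{s\geq0\}$.
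\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
By Proposition \ref{prop:bounded}, the function $|\phi|^2-\eta\sqrt{1+s^2}$ attains its maximum for each $\eta>0$. At that point \eqref{eq:sub} gives $|\phi|^2\leq C(1+\eta)$. Letting $\eta\to0$ shows that $|\phi|\leq C$ everywhere, where $C$ depends only on $G$.

Integrate \eqref{eq:sub} against a cut-off function on a ball of radius $2\lambda\leq1$ in $\{s\geq0\}\times S^3$. Over the concentric ball of radius $\lambda$, this gives
\[
\int|\phi'|^2+|\nabla\phi|^2\leq C\lambda^2.
\]
By \eqref{eq:first} and \eqref{eq:Fred}, we have $r^2|F_A|\leq C(1+|\phi'|+|\nabla\phi|)$ on $\{s\geq0\}$. Hence for $z\in M$ with $r=r(z)\geq2$, and all small $\lambda$,
\begin{align}\label{eq:smallenergy}
(\lambda r)^{-3}\int_{B(z,\lambda r)}|F_A|^2\leq C\lambda^2.
\end{align}

We apply the $\varepsilon$-regularity theorem of Uhlenbeck and Nakajima \cite{Nakajima}, \cite[Thm.~2.2.1]{Tian}. For a smooth Yang--Mills connection on a 7-dimensional ball $B(z,R)$ with bounded geometry at scale $R$, it states that $R^2|F_A|(z)\leq C$ provided $R^{-3}\int_{B(z,R)}|F_A|^2$ is below a fixed threshold. By \eqref{eq:smallenergy}, this applies with $R=\lambda r$ for some $\lambda$ depending only on $G$. So $|F_A|\leq C_G\,r^{-2}$ on $\{r\geq2\}$.

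The last assertion now follows from the main theorem of \cite{ST}, recalled in the introduction.
\end{proof}

\begin{remark}
In case (b), decay to zero cannot be weakened to boundedness. The 1-form dual to a non-zero Killing field from the first factor of $\SU(2)^3$ is an abelian $G_2$-instanton. It is invariant under the fibre rotations, and its curvature is bounded but does not decay.
\end{remark}

\end{document}
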